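# Creating and Verifying a Quantum Superposition of a Micromechanical Mirror at Any Initial Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-photon interferometer proposed for placing a mirror in a superposition is thought to give an unambiguous result only if the mirror starts near its ground state. We show that this requirement disappears when photons are sent in sequence. For any optomechanical coupling $\kappa$, two photons produce a mean Wigner negativity with a positive lower bound that holds for every initial state. For $\kappa\approx1.25$, a third photon certifies the negativity through an inequality whose violation is exactly independent of that state. We then determine the bath temperature that limits photon sequences of any length. Up to a numerical factor it is $T^*=\min(\kappa^2,\kappa^{4/3})\,\hbar\omega_cQ/k_B$. Well below $T^*$, a superposition can be verified with a fixed margin from any initial state. Well above $T^*$, the margin of every test is small, even after ground state cooling or squeezing.

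## 1. Introduction

Radiation pressure offers a way to transfer a superposition from one photon to a massive object [1]. In the experiment proposed by Marshall et al. [2], a photon is divided between two cavities, one of which ends in a mirror on a cantilever. The cantilever moves differently in the two branches, so the interference visibility falls and then revives after a mechanical period.

A classical mirror with thermal motion produces a similar revival [3, 4]. Kleckner et al. [3] therefore took negativity of the cantilever's Wigner function as the criterion for a superposition. They found that it fades quickly with the initial phonon number $\bar n$, and concluded that an unambiguous demonstration needs $\bar n\lesssim1$ and $\kappa\gtrsim1/\sqrt2$. The same thermal suppression appears in later work [5], and recent heralding proposals still start near the ground state [6, 7]. Hot cat states are known [8, 9], but they rely on a coupling to the excitation number or on displacements larger than the thermal width. Such displacements are also needed at high temperature in the Leggett–Garg test of [10], which was realized with a cold ion [11].

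Closest to our approach is the proposal of Khosla et al. [12]. There, qubit measurements first cool a resonator and then act on it as successive diffraction gratings. The use of one grating to prepare an incoherent source for the next is the principle of the Talbot–Lau interferometer [13]. Repeated measurements of this type can also prepare grid states [14, 15] and give state-independent tests of contextuality [16]. We use these ideas below. To our knowledge, they have not led to a bound on the negativity valid for all initial states and couplings, or to matching necessary and sufficient conditions for its verification.

In this work we derive both. After describing photon sequences (section 2), we show that infinite temperature is the worst case for the negativity. We bound the negativity in that case and construct a three-photon test (section 3). We then find the limiting bath temperature (section 4) and discuss the experimental requirements (section 5).

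## 2. Quantum Mechanical Description

We set $\hbar=m=\omega_c=1$, where $m$ and $\omega_c$ are the mass and frequency of the cantilever. The system evolves according to

$$\dot\rho=-i[H,\rho]-\Lambda[x,[x,\rho]],\qquad H=\tfrac12(x^2+p^2)-g\,n_Ax,\tag{1}$$

where $g=\sqrt2\kappa$ and $n_A$ is the photon number in the cantilever's arm. The bath temperature $T_b$ enters through $\Lambda=2T_b/T_{EID}$, with $T_{EID}=\hbar\omega_cQ/k_B$. This is the model of [3] with the friction term omitted, as in [17]. It corresponds to a large mechanical quality factor $Q$ at fixed $T_b/Q$.

Photons are sent one at a time. Each enters in an equal superposition of the arms and leaves at a chosen time. We put $\Lambda=0$ until section 4.

### 2.1. A single photon

In the interaction picture $x(t)=x\cos t+p\sin t$. Consider a photon that stays in the cantilever's arm during an interval $I$ of length $\tau$ and midpoint $\bar t$. It applies the unitary $e^{i\kappa^2(\tau-\sin\tau)}e^{iX}$ [1], where

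$$X=g\int_Ix(t)\,dt=2g\sin(\tau/2)\,x(\bar t).\tag{2}$$

Any linear combination of $x$ and $p$ whose coefficient vector has length $|X|\le2g$ can thus be addressed once per period. For two photons,

$$[X_j,X_l]=2is_{jl},\qquad s_{jl}=4\kappa^2\sin\frac{\tau_j}2\,\sin\frac{\tau_l}2\,\sin(\bar t_l-\bar t_j).\tag{3}$$

We absorb the known phase $\kappa^2(\tau-\sin\tau)$ into the interferometer phase $\theta$. A click at the first output port then acts on the cantilever as

$$K_\theta=\tfrac12\big(1+e^{i(X-\theta)}\big)=e^{i(X-\theta)/2}\cos\frac{X-\theta}2,\tag{4}$$

and a click at the second port as $K_{\theta+\pi}$. If the ports are assigned the signs $\pm1$, the mean sign is $\langle\cos(X-\theta)\rangle$.

The prefactor in (4) is the displacement caused by the mean radiation pressure. Moving it past later photons only shifts their phases by the known amounts $s_{jl}$. Except in section 4.4, we remove it in this way and keep only the cosine.

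### 2.2. A sequence of photons

Let each phase be chosen uniformly at random, and record $\theta$ or $\theta+\pi$ according to the port. With respect to the measure $d\theta/2\pi$, the unnormalized conditional state is $2K_\theta\rho K_\theta^\dagger$. Expanding the cosines shows that the Wigner function at $z=(x,p)$ changes as

$$W(z)\ \to\ \tfrac12\big[W(z+d)+W(z-d)\big]+\cos\big(X(z)-\theta\big)W(z).\tag{5}$$

Here $d$ is the displacement generated by $e^{iX/2}$. For photon $j$ it satisfies $|d_j|=|X_j|/2$ and $X_l(d_j)=s_{jl}$.

After $n$ photons we have a function of $z$ and the record $\theta_1,\dots,\theta_n$. We replace the record by the angles

$$u_j=X_j(z)-\theta_j\pmod{2\pi},$$

which locate $z$ relative to the fringes of photon $j$, and call the resulting function $G_n(z,u)$. A shift of $z$ by $d_j$ at fixed record shifts the earlier angles by $\mathbf s_j=(s_{j1},\dots,s_{j,j-1})$. Integrating (5) over $z$ at fixed $u$ therefore gives a closed recursion for $w_n(u)=\int G_n\,dz$:

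$$w_j(u)=\tfrac12\big[w_{j-1}(u+\mathbf s_j)+w_{j-1}(u-\mathbf s_j)\big]+\cos u_j\;w_{j-1}(u),\qquad w_0=1.\tag{6}$$

The initial state has dropped out. The quasi-probability average of any trigonometric polynomial in the $u_j$ is therefore the same for all initial states. The derivation assumes an integrable Wigner function. Such states are dense in trace norm and the averages are expectation values of bounded operators, so the conclusion holds in general.

## 3. The Wigner Function and the High Temperature Limit

### 3.1. Negativity

As in [3], we use the negativity $N=\int|W|\,dz-1$ [18]. Let $\bar N$ be its mean over all records, with no runs discarded. Writing $du$ for the normalized measure on the angles, we have $\bar N=\int|G_n|\,dz\,du-1$. The triangle inequality gives, for every initial state,

$$\bar N\ \ge\ N_\infty\equiv\int|w_n|\,du-1.\tag{7}$$

For thermal states, $\bar N$ decreases to $N_\infty$ as $\bar n\to\infty$. Indeed, $G_n$ is a finite sum $\sum_aw^{(a)}(u)W_0(z+a)$, where $W_0$ is the initial Wigner function and $\sum_aw^{(a)}=w_n$. Raising $\bar n$ convolves this sum with a Gaussian, which cannot increase its $L^1$ norm. The limit follows from $\int|W_0(z+a)-W_0(z)|\,dz\to0$. The bound (7) is thus the best possible.

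To evaluate it we need, for $0\le A\le1$, the function

$$\mu(A)=\int\max(0,-A-\cos u)\,du=\frac1\pi\int_A^1\arccos a\,da.$$

From $\sqrt{2(1-a)}\le\arccos a\le\frac\pi2\sqrt{1-a}$ we obtain

$$\frac{2\sqrt2}{3\pi}(1-A)^{3/2}\le\mu(A)\le\frac13(1-A)^{3/2}.\tag{8}$$

For one photon, $w_1=1+\cos u_1$ is nonnegative. With a thermal state, (5) gives $G_1\ge(A+\cos u_1)W_0$, where $A=\exp[-2\kappa^2/(2\bar n+1)]$. Hence

$$\bar N\le2\mu(A)\le\frac23\left(\frac{2\kappa^2}{2\bar n+1}\right)^{3/2}\qquad\text{(one photon)}.\tag{9}$$

This quantifies the thermal suppression found in [3, 5].

A second photon changes the limit. With $s=s_{12}$, the recursion gives

$$w_2=1+\cos s\cos u_1+(1+\cos u_1)\cos u_2.\tag{10}$$

Where $q=\cos u_1\ge0$, this equals $(1+q)(A+\cos u_2)$ with $1-A=2q\sin^2(s/2)/(1+q)$. By (8), its negative part integrated over $u_2$ is at least $\frac{4\sqrt2}{3\pi}q^2|\sin(s/2)|^3$. The integral of $q^2$ over this half of the circle is $1/4$, and $N_\infty$ is twice the negative volume. For every initial state, therefore,

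$$\boxed{\ \bar N\ \ge\ \frac{2\sqrt2}{3\pi}\,\Big|\sin\frac s2\Big|^3\qquad\text{(two photons)}.\ }\tag{11}$$

Any $|s|\le4\kappa^2$ is available, so the bound can be made positive for every $\kappa>0$. It exceeds $0.17$ at $\kappa=1/\sqrt2$ and reaches $0.30$ for $\kappa\ge\sqrt\pi/2$.

The two photons do not achieve this by cooling. Since $\|K_\theta\|\le1$, the unnormalized state obtained from a thermal state has no eigenvalue above $4/(\bar n+1)$. The mean purity of the conditional states obeys the same bound.

### 3.2. A three-photon test

Fix times $t_0<\dots<t_{r-1}$ after the preparation. In each run one readout photon stays from $t_k$ to $t_l$, with the pair chosen at random. Define

$$\psi_k=g\int_{t_0}^{t_k}x(t)\,dt-\phi_k,$$

where the numbers $\phi_k$ may depend on the record. With the interferometer phase set to $\phi_l-\phi_k$, the mean port sign $E_{kl}$ is the Wigner average of $\cos(\psi_l-\psi_k)$.

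The function $r+2\sum_{k<l}\cos(\psi_l-\psi_k)=|\sum_ke^{i\psi_k}|^2$ lies between $0$ and $r^2$, and the mean negative volume is $\bar N/2$. It follows that

$$S\equiv\sum_{k<l}E_{kl}\ \ge\ -\frac r2-\frac{r^2}4\bar N.\tag{12}$$

This is a positivity condition of Bochner type, as used in [19–21]. It assumes a calibrated readout but nothing about the preparation. A mirror with a definite position and momentum obeys $S\ge-r/2$, however strongly the earlier photons disturbed it.

Now let the two preparing photons occupy $[0,\pi/2]$ and $[\pi/2,\pi]$, so that $s=2\kappa^2$. Take $r=4$ and $t_k=\pi+k\pi/2$. Because $x(t+\pi)=-x(t)$, the three successive readout intervals address $-X_1$, $-X_2$ and $X_1$. We can therefore choose the $\phi_k$ so that

$$(\psi_0,\psi_1,\psi_2,\psi_3)=(0,\ -u_1,\ \pi-u_1-u_2,\ \pi-u_2).$$

Each $E_{kl}$ is then a Fourier coefficient of (10), as listed in table 1.

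**Table 1.** The six readout settings. The last two columns are derived in section 4.1.

| $kl$ | $\psi_l-\psi_k$ | $E_{kl}$ | $h$ | $\int h^2dt$ |
|---|---|---|---|---|
| 01 | $-u_1$ | $\frac12\cos s$ | $h_0$ | $2\pi-3$ |
| 12 | $\pi-u_2$ | $-\frac12$ | $h_1$ | $2\pi-3$ |
| 23 | $u_1$ | $\frac12\cos s$ | $h_2-h_0$ | $3\pi-3$ |
| 03 | $\pi-u_2$ | $-\frac12$ | $h_1+h_2$ | $3\pi$ |
| 02 | $\pi-u_1-u_2$ | $-\frac14$ | $h_0+h_1$ | $3\pi$ |
| 13 | $\pi+u_1-u_2$ | $-\frac14$ | $h_1+h_2-h_0$ | $5\pi-6$ |

Summing the third column gives

$$\boxed{\ S=\cos(2\kappa^2)-\tfrac32\quad\text{for every initial state}.\ }\tag{13}$$

The classical bound $S\ge-2$ is violated for $\pi/3<\kappa^2<2\pi/3$. At $\kappa^2=\pi/2$, or $\kappa\approx1.25$, we have $S=-5/2$, which certifies $\bar N\ge1/8$. By (9), the preparation cannot be reduced to one photon if the violation is to survive as $\bar n\to\infty$.

## 4. Decoherence

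The bath in (1) is equivalent to a Gaussian random force with $\langle f(t)f(t')\rangle=2\Lambda\delta(t-t')$. The force displaces the cantilever by $\xi(t)=\int_0^t\sin(t-t')f(t')\,dt'$. Its only effect on the clicks is to give photon $j$ the additional phase

$$\nu_j=g\int_{I_j}\xi(t)\,dt.\tag{14}$$

### 4.1. Decoherence of the three-photon test

Forces acting after $t_0$ add a random number to each $\psi_k$, so (12) remains valid. The bath therefore cannot produce a false violation.

If $\psi_l-\psi_k$ contains $m_1u_1+m_2u_2$, the total phase noise is $\nu_3-m_1\nu_1-m_2\nu_2$. Integration by parts turns this into $g\int hf\,dt$, where $h$ is the compactly supported solution of

$$\ddot h+h=1_{I_3}-m_11_{I_1}-m_21_{I_2}.$$

The Gaussian average multiplies $E_{kl}$ by $\exp(-\Lambda g^2\int h^2dt)$.

Let $h_0$ equal $1-\cos t'$, $\cos t'+\sin t'$ and $1-\sin t'$ on the first three quarter periods, with $t'$ measured from the start of each, and let it vanish elsewhere. This is the solution for a unit source on the first and third quarters. Put $h_i(t)=h_0(t-i\pi/2)$. Direct integration gives

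$$\int h_0^2\,dt=2\pi-3,\qquad\int h_0h_1\,dt=3-\frac\pi2,\qquad\int h_0h_2\,dt=\frac{\pi-3}2,$$

which yields the last two columns of table 1.

At $\kappa^2=\pi/2$ all six terms are negative. The table gives $\sum|E_{kl}|\int h^2dt=7\pi-6$, and $\Lambda g^2=2\pi T_b/T_{EID}$. By convexity of the exponential,

$$S\le-\tfrac52\exp\big[-\tfrac25(7\pi-6)\Lambda g^2\big]\le-\tfrac52\exp(-40.2\,T_b/T_{EID}).\tag{15}$$

The test succeeds from every initial state if $T_b\le T_{EID}/181$. The ordinary revival corresponds to $h=h_0+h_1$ and has visibility $e^{-3\pi\Lambda g^2}$. A revival visibility of $0.72$ is thus sufficient for a violation.

### 4.2. The limiting bath temperature

We now allow arbitrary sequences. A *test* begins with a preparation that ends at a time fixed in advance. It may use any number of photons, and the entry time, dwell time and phase of each may depend on earlier clicks. Readout photons follow, and a score $Z\in[-1,1]$ is computed from the whole record.

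Suppose the preparation is replaced by an arbitrary source that supplies a record together with a state of nonnegative Wigner function. Let $Z_{cl}$ be the infimum of the mean score over such sources. The *margin* of the test is $\eta=Z_{cl}-\langle Z\rangle$. A positive margin demonstrates negativity in of order $\eta^{-2}$ runs.

Our main result is that the attainable margin is governed by

$$\boxed{\ T^*=T_{EID}\,\min(\kappa^2,\kappa^{4/3}).\ }\tag{16}$$

**(a)** *There is a numerical constant $c>0$ such that, for every $\kappa>0$, some test has $\eta\ge1/200$ for every initial state whenever $T_b\le cT^*$.*

**(b)** *If the initial state is a mixture of Gaussian states, every test has $\eta\le\sqrt{T^*/T_b}$. This includes all thermal states, the ground state and squeezed states.*

We prove (a) in sections 4.3 and 4.4, and (b) in section 4.5.

For (a) we need a general estimate of the effect of the bath. Suppose the intervals $I_j$ are independent of the clicks and span a total time $t$. For a given force, the phases (14) can be applied to the photons before they enter, since $n_A$ is conserved. The modified input has overlap of modulus $\prod_j|\cos(\nu_j/2)|$ with the original one, so their trace distance is at most $\frac12(\sum_j\nu_j^2)^{1/2}$.

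Everything that follows, including any adaptive choice of phases, is a fixed measurement. Since $\langle\xi^2\rangle\le2\Lambda\min(t,t^3)$, the bath changes the mean score by at most

$$\delta=2\kappa\Big[\Lambda\min(t,t^3)\sum_j\tau_j^2\Big]^{1/2}.\tag{17}$$

The same bound applies to the readout alone, and hence to $Z_{cl}$. The margin falls by at most $2\delta$, so it suffices to construct fast enough tests at $\Lambda=0$.

### 4.3. Weak and intermediate coupling

Call $n$ photons with the same $X$ and random phases a *train*. Their operators (4) commute. For each value of $X$, the $u_j$ are independent with density $1+\cos u_j$. The estimate $\hat X=\arg\sum_je^{i\theta_j}$ has the error

$$\varepsilon=X-\hat X=\arg\sum_je^{iu_j}\pmod{2\pi},$$

whose distribution is symmetric and independent of $X$. Since $\langle\cos u_j\rangle=\langle\sin^2u_j\rangle=1/2$, the central limit theorem shows that $\sqrt n\,\varepsilon$ tends to a normal variable of variance 2.

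A train can read out $\cos(Y-\phi)$ for any linear combination $Y$ of $x$ and $p$. Take an integer $\ell\ge|Y|/2g$ and send $2\ell^2$ photons with $X=Y/\ell$. Then

$$\langle\cos(\ell\hat X-\phi)\rangle=\lambda_\ell\langle\cos(Y-\phi)\rangle,\qquad\lambda_\ell=\langle\cos\ell\varepsilon\rangle\to e^{-1/2}.\tag{18}$$

For large $\ell$ we have $\lambda_\ell>1/2$. The score $\cos(\ell\hat X-\phi)/2\lambda_\ell$ then lies in $[-1,1]$ and has mean $\frac12\langle\cos(Y-\phi)\rangle$ in any state.

Our preparation combines localization by measurement [15, 22] with heralding at a dark port [23]. Choose a large integer $L\ge1/2g$, put $X=x/L$ and $P=p/L$, and proceed in three steps.

1. Send a train of $20L^2$ photons for $X$, and define $U=x-L\hat X$.
2. Send a train of $2L^2$ photons for $P$, and define $V=P-\hat P$.
3. Send $12L^2$ photons for $P$ at the fixed phase $\hat P$, and count the clicks at the second port.

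Let $\mathcal M$ denote the average over the two shifts in (5). For a $P$ photon it shifts $U$ by $\pm1/2L$ and leaves $V$ unchanged. A click in step 3 acts on the Wigner function as $\frac12(\mathcal M\pm\cos V)$, and these two maps commute. By the binomial theorem, the sum over all records with an odd count acts as

$$\tfrac12\big(\mathcal M^{12L^2}-\cos^{12L^2}V\big).$$

Runs with an even count score zero. In the other runs we read out the nonnegative function

$$F=\tfrac12(1+\cos U)\cos^{36L^2}V.$$

It is the average of $\cos(kU+mV)$, where $k$ is 0 or 1 with equal probability and $m$ is a sum of $36L^2$ random signs. We draw $k$ and $m$ in advance and apply (18) with $\ell=L+|m|$. Then $Z_{cl}\ge0$, whereas

$$\langle Z\rangle=\tfrac18\Big\langle\cos^{36L^2}V\,\Big[1+\cos^{12L^2}\!\big(\tfrac1{2L}\big)\cos U-(1+\cos U)\cos^{12L^2}V\Big]\Big\rangle_w.\tag{19}$$

The average is taken with the function $w$ after step 2, so it does not depend on the initial state.

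We evaluate (19) as $L\to\infty$. For the terms without $\cos U$, integrating (6) over the angles of step 1 leaves the weight $\prod_j(1+\cos u_j)$ for those of step 2. Thus $LV$ tends to a standard normal variable, and

$$\langle\cos^{aL^2}V\rangle_w\to(1+a)^{-1/2}.$$

For the terms with $\cos U$, step 1 contributes a factor tending to $e^{-1/20}$. The recursion (6) then gives the weight $\prod_j(1+\cos u_j-\gamma)$ for the $n=2L^2$ angles of step 2, where $\gamma=1-\cos(1/2L)$ and $n\gamma\to1/4$.

Expand this weight in $\gamma$. The term of order $i$ is $\binom ni(-\gamma)^i$ times a probability law in which $i$ of the angles are uniform. For fixed $i$, this does not alter the limiting law of $LV$. The coefficients are bounded in modulus by $4^{-i}/i!$, so dominated convergence gives a further factor $e^{-1/4}$:

$$\langle\cos U\cos^{aL^2}V\rangle_w\to e^{-3/10}(1+a)^{-1/2}.$$

Finally, $\cos^{12L^2}(1/2L)\to e^{-3/2}$. Taking $a=36$ and $a=48$, we find

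$$\langle Z\rangle\to\frac18\left[\frac{1+e^{-9/5}}{\sqrt{37}}-\frac{1+e^{-3/10}}7\right]<-\frac1{150}.\tag{20}$$

Neither (18) nor (19) contains $\kappa$. The margin therefore exceeds $1/150$ whenever $L\ge L_0$, for some numerical constant $L_0$.

Take $L=\max(L_0,\lceil1/2g\rceil)$. For $\kappa$ below any fixed $\kappa_0$, the mean total number of photons is $O(\kappa^{-2})$. Each photon needs a time of at most $3\pi$, including the wait. Averaging (17) over $m$ gives $\delta=O(\sqrt\Lambda/\kappa)$, which proves (a) for $\kappa\le\kappa_0$.

### 4.4. Strong coupling

For large $\kappa$ the whole test fits into a small fraction of a period. It rests on the sign picked up by a product of commuting displacements, familiar from [14, 16].

Take the readout times $0,\tau,2\tau$, and let $Y_1,Y_2$ be the variables (2) of the two intervals. Choose the smallest $\tau$ for which $[Y_1,Y_2]=18\pi i$. By (3), $\tau\simeq(9\pi/\kappa^2)^{1/3}$. The preparation uses $M$ photons with random phases and

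$$X_j=\tfrac13\big[(j+1)Y_1-jY_2\big],\qquad j=1,\dots,M.\tag{21}$$

To see that these can be scheduled, represent $x(t)$ by $e^{it}$. For fixed $j$, the variable $X_j$ is represented by $\frac13g\tau\,e^{i(1/2-j)\tau}[1+O(\tau^2)]$. It needs a dwell time close to $\tau/3$, centred near $(1/2-j)\tau$. For fixed $M$ and large $\kappa$, these intervals are disjoint and precede the readout.

Extending (21) to all integers $j$, we have $s_{jl}=\pi(j-l)$. All the $e^{iX_j}$ therefore commute, and so do the full operators $K_\theta$ of (4), which we use here. Let $e^{i\alpha}$ and $e^{i\beta}$ be the joint values of $e^{iX_0}$ and $-e^{i(X_1-X_0)}$. The Baker–Campbell–Hausdorff formula gives $e^{iX_j}=e^{i(\alpha+j\beta)}$ and

$$e^{iY_1}=e^{3i\alpha},\qquad e^{iY_2}=e^{3i(\alpha-\beta)},\qquad e^{i(Y_1+Y_2)}=-e^{iY_1}e^{iY_2}.\tag{22}$$

Given $\alpha$ and $\beta$, the recorded $e^{i\theta_j}$ are independent with means $\frac12e^{i(\alpha+j\beta)}$. Let $(\hat\alpha,\hat\beta)$ maximize $M^{-1}\sum_j\cos(\theta_j-\alpha'-j\beta')$ over $(\alpha',\beta')$. Hoeffding's inequality on a grid of spacing $M^{-2}$ shows that the largest deviation of this function from its mean tends to zero in probability. Hence

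$$M^{-1}\sum_j\cos\big[\alpha-\hat\alpha+j(\beta-\hat\beta)\big]\to1.$$

Summing the geometric series shows that this forces $M(\beta-\hat\beta)\to0$ and then $\alpha-\hat\alpha\to0$, with differences taken modulo $2\pi$. The convergence is uniform in $\alpha$ and $\beta$, and so in the initial state.

Now use (12) with $r=3$ and

$$\psi_1-\psi_0=Y_1-3\hat\alpha+\pi,\qquad\psi_2-\psi_1=Y_2-3(\hat\alpha-\hat\beta)+\pi.$$

By (22), all three $E_{kl}$ tend to $-1$ as $M\to\infty$. The port sign for a random pair is a score with $Z_{cl}\ge-1/2$.

Fix $M$ so that $\langle Z\rangle\le-3/4$, and then fix $\kappa_0\ge1$ so that the schedule exists for $\kappa\ge\kappa_0$. The margin is at least $1/4$, and (17) gives

$$\delta=O\big(\kappa\sqrt{\Lambda\tau^5}\big)=O\big(\sqrt\Lambda/\kappa^{2/3}\big).$$

This completes the proof of (a).

### 4.5. The classical regime

To prove (b), we regard the bath as a continuous position measurement whose result is unknown to the experimenter. Such a measurement drives states towards Gaussian wavepackets [24, 25]. We show that the photons cannot pull the cantilever far from these packets.

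Conditioned on the measurement result, (1) acquires the term $\sqrt{2\Lambda}\{\tilde x,\rho\}\,dB$, where $\tilde x=x-\langle x\rangle$ and $B$ is a Wiener process [26]. In this subsection, brackets denote conditional expectation values and $\mathbb E$ is the average over all results. By convexity we may take the initial state to be a pure Gaussian.

Consider the operator

$$b=y(t)\,p-\dot y(t)\,x-\chi(t),\qquad\ddot y=-\zeta^2y,\qquad\zeta^2=1-4i\Lambda.\tag{23}$$

The complex numbers $y,\dot y,\chi$ are chosen at $t=0$ so that $b$ annihilates the initial state. We have $[b,b^\dagger]=2R$, where

$$R=\mathrm{Im}(y^*\dot y)=R(0)+4\Lambda\int_0^t|y|^2dt',\qquad R(0)>0.\tag{24}$$

Thus $b^\dagger b/2R$ counts excitations above a pure Gaussian state.

Let $\sigma=n_A-\frac12$ while a photon is present, and $\sigma=0$ otherwise. Let $\chi$ evolve according to

$$d\chi=\big(\tfrac12gy-4i\Lambda y\langle x\rangle\big)dt-i\sqrt{2\Lambda}\,y\,dB,$$

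omitting the term $\frac12gy$ when the cavities are empty. The Hamiltonian and the explicit time dependence together give

$$db=(gy\sigma-4i\Lambda y\tilde x)\,dt+i\sqrt{2\Lambda}\,y\,dB.\tag{25}$$

Itô's rule produces four terms proportional to $\Lambda$ in the drift of $\langle b^\dagger b\rangle$:

- The drift in (25) gives $8\Lambda\,\mathrm{Im}\langle yb^\dagger\tilde x\rangle=8\Lambda R\langle\tilde x^2\rangle-4\Lambda|y|^2$.
- The double commutator in (1) gives $2\Lambda|y|^2$.
- The square of the noise in (25) gives $2\Lambda|y|^2$.
- The product of that noise with the noise in $\rho$ gives $-8\Lambda R\langle\tilde x^2\rangle$, because $yb^\dagger-y^*b$ equals $2iRx$ plus a number.

These terms cancel. In the drift of $\langle\sigma b\rangle$, the term $-4i\Lambda y\langle\sigma\tilde x\rangle$ is likewise cancelled by the product of the noises. During a photon's stay, conditioned on the history up to its entry, we are left with

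$$\frac d{dt}\mathbb E\langle\sigma b\rangle=\frac{gy}4,\qquad\frac d{dt}\mathbb E\langle b^\dagger b\rangle=2g\,\mathrm{Re}\big(y^*\,\mathbb E\langle\sigma b\rangle\big).$$

Each photon enters uncorrelated with the cantilever and with $\langle\sigma\rangle=0$, so $\langle\sigma b\rangle$ starts at zero. Neither its detection nor the wait for the next photon changes $\mathbb E\langle b^\dagger b\rangle$. At the end of the preparation, therefore,

$$\mathbb E\langle b^\dagger b\rangle=\frac{g^2}4\,\mathbb E\sum_j\Big|\int_{I_j}y\,dt\Big|^2.\tag{26}$$

Each term is controlled by the inequality

$$\Big|\int_Iy\,dt\Big|^2\le\frac{2\pi}{|\zeta|}\int_I|y|^2dt.\tag{27}$$

For intervals of length at most $2\pi/|\zeta|$, this follows from the Cauchy–Schwarz inequality. For longer ones, let $t'$ be the distance to the nearer endpoint. Set $\varphi=\frac12(1+\cos|\zeta|t')$ for $t'\le\pi/|\zeta|$, and $\varphi=0$ elsewhere. Two integrations by parts using (23) give

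$$\int_Iy\,dt=\int_Iy\,(\varphi+\ddot\varphi/\zeta^2)\,dt.$$

The last factor is supported on a set of length $2\pi/|\zeta|$. Its mean squared modulus there is $\frac14+\frac18\big|1-|\zeta|^2/\zeta^2\big|^2<1$, so Cauchy–Schwarz again yields (27).

The intervals $I_j$ are disjoint. Combining (24), (26) and (27) gives

$$\frac{\mathbb E\langle b^\dagger b\rangle}{2R}\le\frac{\pi\kappa^2}{8\Lambda|\zeta|}.$$

The fidelity of the conditional state with the Gaussian state annihilated by $b$ is at least $1-\langle b^\dagger b\rangle/2R$. Their trace distance is therefore at most $(\langle b^\dagger b\rangle/2R)^{1/2}$. Averaging over the unobserved bath result assigns a mixture of Gaussian states to each click record. The mean trace distance $\bar\Delta$ between the actual state and this mixture satisfies

$$\boxed{\ \bar\Delta^2\le\frac{\pi\kappa^2}{8\Lambda(1+16\Lambda^2)^{1/4}}.\ }\tag{28}$$

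This bound does not depend on the number of photons or on the duration of the preparation.

Gaussian mixtures have nonnegative Wigner functions, so $\eta\le2\bar\Delta$. Put $q=T^*/8T_b$. The right side of (28) is at most $\frac\pi2q$ for $\kappa\le1$, and at most $\frac\pi2q^{3/2}$ for $\kappa\ge1$. Since also $\bar\Delta\le1$, we have $\bar\Delta^2\le\frac\pi2q$ in both cases. Hence $\eta^2\le\pi T^*/4T_b$, which proves (b).

## 5. Prospects for Experimental Realization

### 5.1. Optomechanical devices

The tests of sections 4.3 and 4.4 establish the scaling of $T^*$. We have not evaluated the constant $c$, and the value given by these constructions will be small. The three-photon test is the more practical one.

Consider a device with $\omega_c=2\pi\times1$ kHz, $Q=10^7$ and $\kappa^2=\pi/2$, for which $T_{EID}=0.48$ K. In equilibrium at 1 mK it has $\bar n\approx2\times10^4$. By (9), one photon leaves a mean negativity below $5\times10^{-7}$. For three photons, (15) gives $S<-2.29$, which certifies $\bar N>0.07$ without optical cooling. Each $E_{kl}$ is a mean of signs, so 1800 complete runs per setting put the expected violation at five standard errors or more.

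### 5.2. Timing

A high initial temperature still demands precise timing. If the readout variable misses its intended value by $\delta Y$, the signal acquires the thermal factor $\exp[-(2\bar n+1)|\delta Y|^2/4]$. Entry and exit times must therefore be accurate to about $1/(\kappa\omega_c\sqrt{\bar n})$, which is also the width of the ordinary revival peak [3]. We estimate that friction causes a mismatch of order $\kappa/Q$ in the three-photon test, which is negligible when $\kappa^2\bar n\ll Q^2$.

With passive cavities, the exit times must be postselected, at a cost of order $\bar n^{-1/2}$ per photon. Large $\bar n$ and long sequences thus call for cavities that can be emptied on demand, together with efficient detection.

### 5.3. Scope of the results

The branches of these superpositions are separated by the photon kicks, which can be much smaller than the thermal width. The strong coupling test tolerates a warm bath because it keeps their spatial separation small. It is therefore not designed to probe gravitational collapse.

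Statement (b) concerns the mean over runs. It does not exclude rare heralded events with large negativity, such as those of [23]. It also does not cover several simultaneous photons, or exchanging a photon between the arms during its stay.

## 6. Conclusion

The condition $\bar n\lesssim1$ is specific to preparation by a single photon. Two photons create Wigner negativity from every initial state at any coupling. For $\kappa\approx1.25$, a third verifies it with a signal that does not depend on that state. For general single-photon sequences, verification with a fixed margin is limited by the bath, at a temperature of order $\min(\kappa^2,\kappa^{4/3})\,\hbar\omega_cQ/k_B$. Cooling the cantilever beforehand relaxes the timing requirements, but it can change this temperature by at most a numerical factor.
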